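\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CSP}{\mathrm{CSP}}
\newcommand{\Min}{\mathrm{Min}}

\title{Linear Kernels from Maltsev Embeddings:\\ A Proof through Least Tuples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{kernel} for a constraint satisfaction problem shrinks an instance in polynomial time without changing its answer. Lagerkvist and Wahlstr\"om proved that an instance on $n$ variables can be shrunk to $O(n)$ constraints whenever its language embeds into a finite-domain language with a Maltsev polymorphism. Their proof runs the Bulatov--Dalmau algorithm for Maltsev constraints. We give a short proof that relies on no earlier result. For each variable and each value, we store the lexicographically least solution in which the variable takes that value. A single recurrence shows both that these tuples generate all solutions and that they can be updated when a constraint is added. The proof covers all finite domains and constraints of unbounded arity. For an embedding into a domain $E$ it leaves at most $n(|E|-1)+1$ constraints.
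\end{abstract}

\section{Introduction}

\emph{Kernelization} is polynomial-time preprocessing with a guarantee on the size of the output. For the constraint satisfaction problem $\CSP(\Gamma)$ on $n$ variables, the question is how many constraints have to remain. If $\Gamma$ is finite and has arity at most $r$, then deleting repetitions leaves $O(n^r)$ of them. For $r$-SAT with $r\ge 3$ this exponent is optimal unless NP $\subseteq$ co-NP/poly~\cite{DM}. Yet some NP-hard problems, such as 1-in-3-SAT, need only $O(n)$ constraints, because their constraints can be read as linear equations~\cite{JP}.

Lagerkvist and Wahlstr\"om~\cite{LW} showed that the equations can be replaced by any relations, over a larger finite domain $E$, that are preserved by a common \emph{Maltsev operation}. Their main theorem says that such an embedding, if computable in polynomial time, yields a kernel with $O(|E|n)$ constraints~\cite[Theorems 13 and 17]{LW}. The kernel reads the constraints in order and keeps those that shrink the solution set over $E$. Counting these constraints is the easy part. The difficulty is to recognize them, since the solution set may be exponentially large.

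\textbf{Algorithms for Maltsev constraints.} In~\cite{LW} this task is delegated to the algorithm of Bulatov and Dalmau~\cite{BD}. For each triple $(i,a,b)$ that algorithm stores, if possible, a \emph{pair} of solutions that agree before position $i$ and have the values $a$ and $b$ there. Most of its work goes into finding new pairs with a common prefix when a constraint is added. It finds one tuple by a closure computation, builds a representation of the solutions that share a prefix with this tuple, and searches there for a partner. Dyer and Richerby~\cite{DR} streamlined this scheme using \emph{frames}.

The simplest version that we know is the recent one of Lagerkvist~\cite{L}, which dispenses with the intermediate representation. It still needs a second search inside a prefix class, with lemmas on generating such classes and on lifting a search from a projection. For large arities it also needs a sequence of projected constraints to keep the search small.

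There are two other routes. For finite Boolean languages, a Maltsev embedding can be turned into an Abelian one~\cite{BGJLW}, after which linear algebra applies~\cite{CJP}. This conversion already fails on three elements~\cite{BGJLW}. Alternatively, for a finite language one can test redundancy with any solver for the embedded problem, such as Zhuk's~\cite{Z}, whose analysis uses the theory of supernilpotent algebras. (A further algorithm for all tractable CSPs is reported in~\cite{Z}; we have not examined it.)

\textbf{Our results.} We prove the theorem of Lagerkvist and Wahlstr\"om directly from the two Maltsev identities. The idea is that \emph{lexicographically least solutions automatically have the required common prefixes} (Lemma~\ref{lem:prefix}). So the algorithm stores no pairs, fixes no prefixes, and never searches for a partner. In Section~\ref{sec:alg} one recurrence takes the place of both the generation theorem and the search procedures of~\cite{BD}. Large arities cause no trouble either, since the least tuple of a union is the least of the least tuples of its parts. In Section~\ref{sec:upper} we deduce a kernel with at most $n(|E|-1)+1$ constraints, where the count in~\cite{LW} gives $2|E|n$. We also recover the refinements of~\cite{LW} for a given chain length and for groups. The gain is not in speed: for a fixed finite language an update costs $O(n^3)$ here and $O(n^2)$ in~\cite{L}.

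Several ingredients are borrowed. The rule for keeping a constraint, and the idea of counting refinements of a partition, are from~\cite{LW}. Correcting a tuple one position at a time is from~\cite{BD}. Our least tuples form a particular frame in the sense of~\cite{DR}, where $n(|E|-1)+1$ appears as a bound on the size of a small frame, and Lemma~\ref{lem:prefix} is a consequence of the rectangularity studied there. Cai and Chen~\cite{CC} also combine representations of the parts of a union. The pattern of filtering and recombining a population of solutions recalls Raghavendra's randomized solver for linear equations (see~\cite{F}). The contribution here is the choice of least tuples and the recurrence that computes them.

\section{Preliminaries}

This section fixes notation. Throughout, $E$ is a finite set, $n\ge1$, and $[n]=\{1,\dots,n\}$.

\subsection{Constraints and Kernels}

A \emph{constraint language} $\Gamma$ over a finite set $D$ is a possibly infinite set of relations over $D$. An instance of $\CSP(\Gamma)$ has variables $v_1,\dots,v_n$ and a list of constraints $Q(v_{k_1},\dots,v_{k_r})$, where $Q\in\Gamma$ is given as a list of tuples and variables may repeat. A tuple $x\in D^n$ satisfies this constraint if $(x[k_1],\dots,x[k_r])\in Q$. The question is whether some tuple satisfies all the constraints. A \emph{kernel with $f(n)$ constraints} is a polynomial-time algorithm that maps each instance to an instance with the same answer and at most $f(n)$ constraints.

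\subsection{Maltsev Operations}

An operation $\phi\colon E^3\to E$ is \emph{Maltsev} if
\[
\phi(a,a,b)=b=\phi(b,a,a)\qquad\text{for all }a,b\in E.
\]
We fix such an operation and apply it to tuples position by position. For sets of tuples we write $\phi(X,Y,Z)=\{\phi(x,y,z)\mid x\in X,\ y\in Y,\ z\in Z\}$. A relation $R$ is \emph{closed} if $\phi(R,R,R)\subseteq R$. Singletons are closed, and so is the solution set of any list of constraints whose relations are closed.

\subsection{Least Tuples}

Order $E$ arbitrarily, call its least element $0$, and order tuples lexicographically. Write $x\equiv_i y$ if $x$ and $y$ agree in their first $i$ positions. If $x\le y$, then the same inequality holds between their prefixes of length $i$. In particular,
\begin{equation}\label{eq:between}
x\le y\le z\ \text{ and }\ x\equiv_i z\quad\text{imply}\quad y\equiv_i z .
\end{equation}

\begin{definition}
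Let $R\subseteq E^n$ and $S\subseteq[n]$. Group the tuples of $R$ by their values on $S$, and let $\Min_S(R)$ consist of the least tuple of each group. The \emph{basis} of $R$ is the list $(B_1,\dots,B_n)$ with $B_i=\Min_{\{i\}}(R)$.
\end{definition}

Each $B_i$ has at most $|E|$ tuples. For $R=E^n$ it consists of the tuples that are $0$ outside position~$i$.

\section{Least Tuples and Kernels of Linear Size}

In Section~\ref{sec:alg} we show that the basis of a closed relation generates it and can be updated efficiently. Section~\ref{sec:upper} derives the kernel and bounds its size.

\subsection{A Recurrence for Least Tuples}\label{sec:alg}

Fix a closed relation $R\subseteq E^n$ with basis $(B_1,\dots,B_n)$. For $x\in R$ and $S\subseteq[n]$, let $x^S$ be the least tuple of $R$ that agrees with $x$ on $S$.

\begin{lemma}\label{lem:prefix}
If $x,y\in R$ and $x\equiv_i y$, then $x^S\equiv_i y^S$.
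\end{lemma}

\begin{proof}
The tuple $z=\phi(x^S,x,y)\in R$ agrees with $y$ on $S$, so $y^S\le z$. Also $z\equiv_i x^S$. Hence the prefix of length $i$ of $y^S$ is at most that of $x^S$. By symmetry the two prefixes are equal.
\end{proof}

The next lemma says that we can generate $R$ in $n$ rounds, keep only least tuples after each round, and still reach every least tuple of $R$.

\begin{lemma}\label{lem:rec}
Let $S\subseteq[n]$, put $U_0=B_1$, and define
\[
U_i=\Min_S\bigl(\phi(U_{i-1},B_i,B_i)\bigr)\qquad(i=1,\dots,n).
\]
Then $U_n=\Min_S(R)$. In particular, a closed relation that contains $B_1,\dots,B_n$ contains $R$.
\end{lemma}

\begin{proof}
Every $U_i$ lies in $R$. Fix $x\in\Min_S(R)$. We show by induction that $U_i$ contains a tuple that agrees with $x$ in the first $i$ positions. For $i=0$ any tuple of $B_1$ will do.

Suppose that $y\in U_{i-1}$ and $y\equiv_{i-1}x$. The tuples $y^{\{i\}},x^{\{i\}}\in B_i$ have the values $y[i],x[i]$ at position $i$, and they agree before that position by Lemma~\ref{lem:prefix}. Therefore
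\[
z=\phi\bigl(y,\,y^{\{i\}},\,x^{\{i\}}\bigr)\quad\text{satisfies}\quad z\equiv_i x .
\]
Let $u$ be the tuple of $U_i$ that agrees with $z$ on $S$. Then $z^S\le u\le z$. Lemma~\ref{lem:prefix} gives $z^S\equiv_i x^S=x\equiv_i z$, so $u\equiv_i x$ by~\eqref{eq:between}. This completes the induction.

Taking $i=n$ gives $\Min_S(R)\subseteq U_n$. Equality follows because $U_n\subseteq R$ and no two tuples of $U_n$ agree on $S$. For the last claim take $S=[n]$. Then $U_n=R$, and each tuple of $U_n$ is built from basis tuples by applying $\phi$.
\end{proof}

\begin{lemma}\label{lem:update}
Given the basis of $R$ and a constraint $Q(v_{k_1},\dots,v_{k_r})$ with $Q\subseteq E^r$, one can compute in polynomial time the basis of $R'=\{x\in R\mid (x[k_1],\dots,x[k_r])\in Q\}$.
\end{lemma}

\begin{proof}
First suppose that the constraint is $v_k=c$. Then $R'$ is closed, and for each $i$,
\[
\Min_{\{i\}}(R')=\{x\in\Min_{\{i,k\}}(R)\mid x[k]=c\}.
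\]
Lemma~\ref{lem:rec} computes the right-hand side in $n$ rounds, each of which forms at most $|E|^4$ tuples. So the whole basis takes $O(|E|^4n^3)$ steps.

In general, for each $t\in Q$, apply this case $r$ times to obtain the basis of
$R_t=\{x\in R\mid x[k_1]=t[1],\dots,x[k_r]=t[r]\}$. Since $R'$ is the union of the sets $R_t$,
\[
\Min_{\{i\}}(R')=\Min_{\{i\}}\Bigl(\,\bigcup_{t\in Q}\Min_{\{i\}}(R_t)\Bigr).\qedhere
\]
\end{proof}

\subsection{Upper Bounds from Maltsev Embeddings}\label{sec:upper}

We now pass to languages that need not be closed themselves. The next two definitions are equivalent to those of~\cite{LW}.

\begin{definition}
Let $\Gamma$ be a language over $D\subseteq E$. A \emph{Maltsev embedding} of $\Gamma$ into $(E,\phi)$ assigns to each $r$-ary $Q\in\Gamma$ a closed relation $\hat Q\subseteq E^r$ with $\hat Q\cap D^r=Q$. It is \emph{polynomially bounded} if the tuples of $\hat Q$ can be listed in polynomial time from those of $Q$. This is automatic when $\Gamma$ is finite.
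\end{definition}

For instance, the 1-in-3 relation is the Boolean part of the equation $a+b+c=1$ over $\mathbb Z_3$, whose solution set is closed under $\phi(a,b,c)=a-b+c$.

Given an instance with constraints $C_1,\dots,C_m$, let $\hat C_j\subseteq E^n$ be the set of tuples that satisfy $C_j$ after its relation $Q$ is replaced by $\hat Q$. Put
\[
R_0=E^n,\qquad R_j=R_{j-1}\cap\hat C_j\quad(j=1,\dots,m).
\]
All these sets are closed.

\begin{definition}
The embedding has \emph{chain length} $p$ if, for every instance on $n$ variables, at most $p(n)$ distinct sets occur among $R_0,\dots,R_m$.
\end{definition}

\begin{theorem}\label{thm:kernel}
If $\Gamma$ has a polynomially bounded Maltsev embedding with chain length $p$, then $\CSP(\Gamma)$ has a kernel with $p(n)-1$ constraints. The kernel outputs a subset of the input constraints with the same solutions.
\end{theorem}

\begin{proof}
Start with the basis of $R_0$. For $j=1,\dots,m$, test whether all basis tuples of $R_{j-1}$ lie in $\hat C_j$. By Lemma~\ref{lem:rec} this holds exactly when $R_j=R_{j-1}$. If it holds, discard $C_j$. Otherwise keep $C_j$ and compute the basis of $R_j$ by Lemma~\ref{lem:update}.

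This takes polynomial time and keeps at most $p(n)-1$ constraints. By induction on $j$, the sets $\hat C_l$ of the kept constraints with $l\le j$ intersect in $R_j$. So the input and the output both have the solution set $R_m\cap D^n$.
\end{proof}

It remains to bound the chain length.

\begin{theorem}\label{thm:chain}
Every Maltsev embedding into $(E,\phi)$ has chain length $n(|E|-1)+2$.
\end{theorem}

\begin{proof}
For $R\subseteq E^n$, let $G(R)$ be the graph on $[n]\times E$ that joins $(i,s[i])$ to $(i,t[i])$ whenever $s,t\in R$ and $s\equiv_{i-1}t$. It has between $n$ and $n|E|$ components. We show that if $\emptyset\ne R'\subsetneq R$ are closed, then the subgraph $G(R')$ has more components than $G(R)$. A chain of closed sets then has at most $n(|E|-1)+1$ nonempty members, as required.

Pick $x\in R\setminus R'$ and a tuple $y\in R'$ that shares the longest possible prefix with $x$. Let $i$ be the first position where they differ, and put
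\[
A=\{z[i]\mid z\in R',\ z\equiv_{i-1}x\}.
\]
Then $y[i]\in A$ and $x[i]\notin A$, so an edge of $G(R)$ leaves $\{i\}\times A$. No edge of $G(R')$ does. Indeed, suppose that $s,t\in R'$ with $s\equiv_{i-1}t$, and that $z$ witnesses $s[i]\in A$. Then $\phi(z,s,t)$ witnesses $t[i]\in A$. Hence some component of $G(R)$ splits in $G(R')$.
\end{proof}

Together, Theorems~\ref{thm:kernel} and~\ref{thm:chain} give the main theorem.

\begin{corollary}\label{cor:main}
If $\Gamma$ has a polynomially bounded Maltsev embedding into a finite domain $E$, then $\CSP(\Gamma)$ has a kernel with $n(|E|-1)+1$ constraints.
\end{corollary}

The first example below recovers the better bound of~\cite{LW} for groups. The second shows that, for kernels that delete constraints and preserve all solutions, the general bound is within one of optimal.

\begin{example}
Let $E$ be a group and $\phi(a,b,c)=ab^{-1}c$. If $R$ is closed and $y\in R$, then $y^{-1}R$ is a subgroup of $E^n$, because $(y^{-1}s)(y^{-1}t)^{-1}=y^{-1}\phi(s,t,y)$. By Lagrange's theorem, a nonempty closed proper subset of $R$ has at most half its size. So the kernel keeps at most $n\log_2|E|+1$ constraints.
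\end{example}

\begin{example}
Let $D=E$, and let $\phi(a,b,c)$ be $c$ if $a=b$ and $a$ otherwise. This operation is Maltsev, and every subset of $E$ is closed. None of the $n(|E|-1)$ constraints $v_i\ne a$, for $i\in[n]$ and $a\in E\setminus\{0\}$, follows from the others.
\end{example}

\section{Concluding Remarks and Open Questions}

Storing least solutions reduces the algorithmic part of the Maltsev kernel to one recurrence. Since $R_m$ is empty exactly when its basis has no tuples, Section~\ref{sec:alg} also reproves that Maltsev constraints are solvable in polynomial time. We have not revisited the lower bounds or the kernels of higher degree in~\cite{LW}.

\paragraph{Least tuples for edge operations?} The kernels of higher degree use $k$-edge operations, for which Lemma~\ref{lem:prefix} can fail. The relation $\{01,10,11\}$ is preserved by the majority operation, but for $S=\{2\}$ the tuples $10$ and $11$ are sent to $10$ and $01$. Is there a variant of Lemma~\ref{lem:rec} that covers this case?

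\paragraph{Infinite domains.} Both the size of a basis and the count in Theorem~\ref{thm:chain} depend on $E$ being finite. Our proof therefore does not address the question from~\cite{LW} of whether an embedding into an infinite domain suffices. For finite Boolean languages it does, by~\cite{BGJLW}.

\end{document}
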